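\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Dimension-free John-Nirenberg inequality]{Dimension-free John-Nirenberg inequality and interpolation for operator-valued BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the role of the dimension in the John-Nirenberg inequality for functions on $\R^n$ with values in a von Neumann algebra, the oscillation being measured on cubes in the row and column norms. We prove the inequality with absolute constants, first in distributional form and then for $p$-th moments with the optimal order in $p$. This extends to operator-valued functions the recent solution of the scalar problem by Xie, whose proof uses a hypercontractive estimate that is false for row and column norms. We replace that estimate by an argument on operators which almost commute with the averages over several grids. As a consequence, interpolation between $L_2$ and operator-valued $\BMO$ holds with constants independent of the dimension.
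\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior of noncommutative $\BMO$ in high dimension. We begin with the classical situation. John and Nirenberg \cite{JN} proved that a scalar function $f\in\BMO(\R^n)$ satisfies
\begin{equation}\label{classical}
\frac1{|Q|}\big|\{x\in Q:|f(x)-f_Q|>t\}\big|\le 2\exp\Big(-\frac{c_nt}{\|f\|_{\BMO}}\Big)
\end{equation}
for every cube $Q$, where $f_Q$ is the mean of $f$ on $Q$. Their proof gives $c_n$ of order $2^{-n}$, and Wik \cite{Wik} improved this to $n^{-1/2}$. Whether $c_n$ can be chosen independent of $n$ was a long-standing problem. Cwikel, Sagher and Shvartsman \cite{CSS} reduced it to a geometric question about subsets of a cube, and Xie \cite{Xie} has recently answered that question positively. Later simplifications of the scalar proof are listed in \cite[Remark 7]{Xie}.

Now let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. Following Mei \cite{Mei}, for a locally square integrable function $f:\R^n\to L_2(\M)$ put
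$$\|f\|_{\BMO^c}=\sup_Q\Big\|\frac1{|Q|}\int_Q|f-f_Q|^2\Big\|_\infty^{1/2},\qquad
\|f\|_{\BMO}=\max\{\|f\|_{\BMO^c},\|f^*\|_{\BMO^c}\}.$$
Here $|a|^2=a^*a$, and cubes have sides parallel to the axes. This is the Euclidean counterpart of the martingale space of Pisier and Xu \cite{PX}. The operator norm is taken after the integration, so the condition is much weaker than bounded mean oscillation of a Banach space valued function, and \eqref{classical} does not apply to it.

For noncommutative martingales, Junge and Musat \cite{JM} proved a John-Nirenberg theorem for the $p$-th moments, and Hong and Mei \cite{HM} obtained the distributional form tested on projections. These theorems apply to the dyadic martingale of $f$ on a cube, but the comparison of a cube with its parent costs a factor $2^{n/2}$. The semigroup $\BMO$ spaces of Junge and Mei \cite{JMei} do admit dimension-free estimates, but they are defined by other norms. To our knowledge, no estimate independent of $n$ was known for the norm above beyond the commutative case. Our main result solves this operator-valued form of the dimension problem. For $2\le p<\infty$ let
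$$\mathcal B_p(f)=\sup_Q\sup_{a\in\M,\,\|a\|_p\le1}\max_{g\in\{f,f^*\}}\Big(\frac1{|Q|}\int_Q\|(g-g_Q)a\|_p^p\Big)^{1/p}.$$

\begin{maintheorem}\label{A}
There are absolute constants $c,C>0$ such that the following hold for all $n$, all $(\M,\tau)$ and all $f$ with $0<\|f\|_{\BMO}<\infty$.
\begin{enumerate}[\rm(i)]
\item For every cube $Q$, every projection $e\in\M$ and every $t>0$,
$$\frac1{|Q|}\int_Q\tau\big(\one_{(t,\infty)}(|(f-f_Q)e|)\big)\le C\,\tau(e)\exp\Big(-\frac{ct}{\|f\|_{\BMO}}\Big).$$
The same holds for $e(f-f_Q)$.
\item For $2\le p<\infty$,
$$\|f\|_{\BMO}\le\mathcal B_p(f)\le Cp\,\|f\|_{\BMO}.$$
\end{enumerate}
\end{maintheorem}

The order $p$ is optimal, and both the row and the column norms are needed (Remark \ref{sharp}). The case $\M=\mathbb C$ is Xie's theorem.

Our second result concerns $\BMO$ as an endpoint for interpolation. That it can serve as one is due to Musat \cite{Mus} for martingales and to Mei \cite{Mei} for operator-valued functions. We show that no dependence on $n$ is incurred.

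\begin{maintheorem}\label{B}
Let $\mathcal R$ be a semifinite von Neumann algebra and let $T:L_2(\mathcal R)\to L_2(\R^n;L_2(\M))$ be a linear contraction such that $\|Tg\|_{\BMO}\le\|g\|_\infty$ for $g\in L_2(\mathcal R)\cap\mathcal R$. Then, with an absolute constant $C$,
$$\|Tg\|_p\le Cp\,\|g\|_p,\qquad 2\le p<\infty,\quad g\in L_2(\mathcal R)\cap L_p(\mathcal R).$$
\end{maintheorem}

Let us explain the obstacle. In high dimension, the martingale differences of $f$ along a sequence of grids need not be uniformly bounded. Xie deals with a large difference by subdividing the parent cube again, with primes other than the one first used. Two facts are then needed: these auxiliary subdivisions are almost orthogonal to one another, and they act hypercontractively.

The first fact is a Hilbert space statement, and we adapt it in Section 4. The second has no analogue for row and column norms. Take $n=2m$, let $\epsilon_j=\operatorname{sign}(x_j-\frac12)$ on $[0,1]^n$, and consider the $m\times m$ matrix
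\begin{equation}\label{example}
F=m^{-1/2}\sum_{j,l=1}^m\epsilon_j\epsilon_{m+l}\,e_{jl}.
\end{equation}
Then $\int F^*F=\int FF^*=1$, while $\|F\|_p=m^{1/2-1/p}$ for the normalized trace. Since $F$ has degree two, a noise operator only multiplies it by a constant.

To control such terms, we split the variables into two groups and regard the function as the kernel of an integral operator from one group to the other. The $\BMO$ condition says that this operator almost intertwines the averages over all grids. It follows that a large singular value at the first scale is repeated many times at finer scales. The number of repetitions exceeds the multiplicity allowed by the almost orthogonality, so such singular values carry little of the $L_2$ norm. The exponential decay is then obtained by smooth truncation.

Section 2 fixes the notation and collects three elementary lemmas. The integral operators are studied in Section 3, and the subdivisions in Section 4. Section 5 contains the distributional inequality, and Section 6 the interpolation theorem and the moment inequality.

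The letters $c$ and $C$ stand for positive absolute constants whose values may change at each occurrence. Any dependence on a parameter is shown by a subscript. We make no attempt to optimize the constants.

\section{Preliminaries and notations}

For a cube $Q_0$ we write $\N=L_\infty(Q_0)\bar\otimes\M$, with the trace $\varphi=\int\otimes\,\tau$. The norm $\|f\|_{\BMO(Q_0)}$ is defined as above, using only the cubes contained in $Q_0$. The distribution function of a measurable operator is $\lambda_t(x)=\varphi(\one_{(t,\infty)}(|x|))$. It satisfies $\lambda_{s+t}(x+y)\le\lambda_s(x)+\lambda_t(y)$, see \cite{FK}.

By the \emph{grid} $q$ we mean the partition of $[0,1]$ into $q$ equal intervals, or the set of their endpoints. Let $E_q$ be the corresponding conditional expectation. On a product $[0,1]^U$ we write $\E_q=E_q^{\otimes U}$. For selfadjoint $u$ on $[0,1]^U$ put
$$[u]=\sup_{q\ge1}\big\|\E_q|u-\E_qu|^2\big\|_\infty^{1/2}.$$

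Let $H$ be the space of mean zero functions in $L_2[0,1]$, and let $V_q=E_qH$. We have the Hoeffding decomposition
$$L_2([0,1]^U)=\bigoplus_{S\subset U}H^{\otimes S}.$$
The summand $H^{\otimes S}$ has \emph{degree} $|S|$, and $\E_q$ acts on it as $E_q^{\otimes S}$. We denote by $\Pi_N$ the projection onto the degrees $1,\dots,N$. Throughout the paper,
$$\mathcal P=\{2,3,5,\dots,61\}$$
is the set of the first eighteen primes.

Scalar Hilbert space inequalities will often be used for operator-valued functions. If the $T_i$ are orthogonal projections on a scalar $L_2$ space and $\sum_iT_i\le C$, then
\begin{equation}\label{bessel}
\sum_i\int|T_iv|^2\le C\int|v|^2
\end{equation}
in the order of $L_1(\M)$. To see this, apply the Hilbert space valued inequality to $va$ for $a\in\M$. The same holds with an average over a random family $(T_i)$.

We need two published inequalities, both for the exponent $4$. The first is the Khintchine inequality of Lust-Piquard \cite{LP}, combined with symmetrization and the contraction principle. If the $\eta_j$ are independent real random variables of mean zero with $|\eta_j|\le8$, and the $y_j$ belong to a noncommutative $L_4$ space, then
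\begin{equation}\label{khintchine}
\Big\|\sum_j\eta_j\otimes y_j\Big\|_4\le C\max\Big\{\Big\|\sum_je_{j1}\otimes y_j\Big\|_4,\Big\|\sum_je_{1j}\otimes y_j\Big\|_4\Big\}.
\end{equation}
The second is the Burkholder inequality of Junge and Xu \cite{JX}. If $(d_k)_{k\ge1}$ are selfadjoint martingale differences with respect to trace preserving conditional expectations $(\cE_k)_{k\ge0}$, then
\begin{equation}\label{burkholder}
\Big\|\sum_kd_k\Big\|_4^4\le C\Big\|\sum_k\cE_{k-1}d_k^2\Big\|_2^2+C\sum_k\|d_k\|_4^4.
\end{equation}

\begin{lemma}\label{fourth}
In the setting of \eqref{burkholder}, assume that $\cE_k\sum_{l>k}d_l^2\le\beta^2$ for all $k\ge0$. Then
$$\Big\|\sum_kd_k\Big\|_4^4\le C\beta^2\sum_k\|d_k\|_2^2+C\sum_k\|d_k\|_4^4.$$
\end{lemma}

\begin{proof}
Put $a_k=\cE_{k-1}d_k^2$. Then
$$\Big\|\sum_ka_k\Big\|_2^2\le2\sum_k\varphi\Big(a_k\sum_{l\ge k}a_l\Big)
=2\sum_k\varphi\Big(a_k\,\cE_{k-1}\sum_{l\ge k}d_l^2\Big)\le2\beta^2\sum_k\|d_k\|_2^2.\qedhere$$
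\end{proof}

\begin{lemma}\label{step}
Let $w$ be a scalar step function on $[0,1]$ whose steps have length at least $\delta$. If $q\delta\ge1$, then $\|w-E_qw\|_2^2\le(q\delta)^{-1}\|w\|_2^2$.
\end{lemma}

\begin{proof}
An interval of the grid $q$ contains at most one jump in its interior. A jump between the values $a$ and $a'$ contributes at most $|a-a'|^2/(4q)\le(|a|^2+|a'|^2)/(2q)$. Each step is adjacent to at most two jumps, and the sum of $|a|^2$ over the steps is at most $\|w\|_2^2/\delta$.
\end{proof}

The last lemma is the usual Fourier integral estimate for operator Lipschitz functions, written in the column norm.

\begin{lemma}\label{truncation}
Let $h:\R\to\R$ satisfy $h'(t)=\int\omega(s)e^{ist}ds$ with $\omega\in L_1(\R)$. Let $f\in L_2(\N)$ and $a\in L_2(\M)$ be selfadjoint. Then, for every cube $Q\subset Q_0$,
$$\Big\|\int_Q|h(f)-h(a)|^2\Big\|_\infty\le\|\omega\|_1^2\,\Big\|\int_Q|f-a|^2\Big\|_\infty.$$
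In particular, $\|h(f)\|_{\BMO(Q_0)}\le\|\omega\|_1\|f\|_{\BMO(Q_0)}$.
\end{lemma}

\begin{proof}
Duhamel's formula gives, in $L_2(\N)$,
$$h(f)-h(a)=\int_\R\omega(s)\int_0^1e^{i(1-r)sf}(f-a)e^{irsa}\,dr\,ds.$$
The quantity $\|\int_Q|g|^2\|_\infty^{1/2}$ is the supremum of the continuous seminorms $\|\one_Qgy\|_2$ over $y\in\M$ with $\|y\|_2\le1$. It is unchanged when $g$ is multiplied on the left by a unitary of $\N$ or on the right by a unitary of $\M$. This proves the first assertion. For the second, take $a=f_Q$ and use $\int_Q|g-g_Q|^2\le\int_Q|g-h(a)|^2$ with $g=h(f)$.
\end{proof}

\section{Components of bounded degree}

In this section we estimate the fourth moment of the low degree part of a single martingale difference. Fix an integer $N\ge1$ and a prime $r\in\mathcal P$. Let $L$ be so large that the interval $(61,L]$ contains at least $\sqrt L$ primes, and let $K\ge L^3$ be an integer.

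\subsection{Orthogonal copies of a grid}
On the Hilbert space $\bigoplus_{a=1}^NH^{\otimes a}$ consider the finite rank projections $\pi_q=\bigoplus_aE_q^{\otimes a}$.

\begin{lemma}\label{copies}
There are $m\ge\sqrt L$ operators $X_1,\dots,X_m$, each a noncommutative polynomial in $(\pi_q)_{q\le L}$ not depending on $K$, such that
\begin{enumerate}[\rm(i)]
\item $X_j^*X_l=\delta_{jl}\,\pi_r$;
\item $\|(1-\pi_K)X_j\|\le(N/L)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_m$ be the primes in $(61,L]$. By Lemma \ref{step}, each $E_{q_j}$ is injective on $V_r$. The spaces $V_{q_j}$ are linearly independent, because functions from two different ones have no common jump. Hence, for each $a\ge1$, the spaces $V_{q_j}^{\otimes a}$ are linearly independent too.

It follows that the row operator
$$Y=(\pi_{q_1}\pi_r,\dots,\pi_{q_m}\pi_r)$$
is injective on $(\operatorname{ran}\pi_r)^m$. Let $(X_1,\dots,X_m)$ be the partial isometry in its polar decomposition. This gives (i). Since $Y^*Y$ has finite spectrum, this partial isometry is $Y$ times a polynomial in $Y^*Y$. So its entries are polynomials in the $\pi_q$.

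Let $W\subset H$ be the space of step functions with jumps only at rationals of denominator at most $L$. The range of $X_j$ lies in $\bigoplus_aW^{\otimes a}$. The steps have length at least $L^{-2}$, so by Lemma \ref{step} the compression of $E_K$ to $W$ is at least $1-1/L$. The compression of $E_K^{\otimes a}$ to $W^{\otimes a}$ is therefore at least $(1-1/L)^a\ge1-N/L$. This is (ii).
\end{proof}

\subsection{The fourth moment}
Let $U$ be a finite set, and let $u\in L_\infty([0,1]^U)\bar\otimes\M$ be selfadjoint with
\begin{equation}\label{hyp}
\|u\|_\infty\le1,\qquad[u]\le\beta.
\end{equation}
Given a partition $U=A\sqcup B$, let $\mathcal H_A$ be the range of $\Pi_N$ in $L_2([0,1]^A)$, and define $\mathcal H_B$ in the same way. Both are subspaces of $L_2([0,1]^U)$ which reduce every $\E_q$. Each is a direct sum of copies of the spaces $H^{\otimes a}$, $1\le a\le N$. Thus $\pi_q$ and $X_j$ act on both, and Lemma \ref{copies} holds on both.

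Let
$$\kappa:\mathcal H_A\otimes L_2(\M)\to\mathcal H_B\otimes L_2(\M)$$
be the compression of left multiplication by $u$. Its entries with respect to orthonormal bases $(\psi)$ of $\mathcal H_A$ and $(\psi')$ of $\mathcal H_B$ are the elements $\int u\psi\overline{\psi'}$ of $\M$. Norms of such matrices are taken with respect to $\operatorname{Tr}\otimes\tau$. By Bessel's inequality,
\begin{equation}\label{HS}
\|\pi_q\kappa\pi_q\|_2\le\|\E_qu-\E_1u\|_2\qquad(q\ge1).
\end{equation}

\begin{lemma}\label{kernel}
There is a constant $C_{N,L}\ge1$ such that, with $\gamma=C_{N,L}\beta+2(N/L)^{1/2}$,
$$\|\pi_r\kappa\pi_r\|_4^4\le4\gamma^2\|\E_ru-\E_1u\|_2^2+4L^{-1/2}\|\E_Ku-\E_1u\|_2^2.$$
\end{lemma}

\begin{proof}
On $L_2([0,1]^U;L_2(\M))$ the operator $(1-\E_q)u\E_q$ has norm $\|\E_q|u-\E_qu|^2\|_\infty^{1/2}\le\beta$. The commutator $u\E_q-\E_qu$ has this operator and minus its adjoint as its two off-diagonal blocks. Therefore
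$$\|\kappa\|_\infty\le1,\qquad\|\kappa\pi_q-\pi_q\kappa\|_\infty\le\beta\quad(q\ge1).$$
Since the $X_j$ are fixed polynomials, $\|\kappa X_j-X_j\kappa\|_\infty\le C_{N,L}\beta$. Put $\kappa_0=\pi_r\kappa\pi_r$. From $X_j^*X_j=\pi_r$ and $X_j=X_j\pi_r$ we get
$$\|X_j^*\kappa X_j-\kappa_0\|_\infty\le C_{N,L}\beta.$$
Put $Y_j=X_j^*\pi_K\kappa\pi_KX_j$. Lemma \ref{copies}(ii) then gives
$$\|\kappa_0-Y_j\|_\infty\le\gamma\qquad(1\le j\le m).$$

The $X_j$ are partial isometries with orthogonal ranges, so $\sum_j\|Y_j\|_2^2\le\|\pi_K\kappa\pi_K\|_2^2$. By \eqref{HS}, we can choose $j$ with
$$\|Y_j\|_2^2\le L^{-1/2}\|\E_Ku-\E_1u\|_2^2.$$
Let $e=\one_{(2\gamma,\infty)}(|\kappa_0|)$. Then
$$\|\kappa_0e\|_2\le\gamma\|e\|_2+\|Y_j\|_2\le\tfrac12\|\kappa_0e\|_2+\|Y_j\|_2,$$
so $\|\kappa_0e\|_2\le2\|Y_j\|_2$. As $\|\kappa_0\|_\infty\le1$, we obtain
$$\|\kappa_0\|_4^4\le4\gamma^2\|\kappa_0\|_2^2+4\|Y_j\|_2^2.$$
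It remains to apply \eqref{HS} with $q=r$.
\end{proof}

We now return from the kernels to the function. We use decoupling and the iterated Khintchine inequality, a device going back to Haagerup and Pisier \cite{HP}.

\begin{theorem}\label{lowdegree}
Under \eqref{hyp}, and with $\gamma$ as in Lemma \ref{kernel},
$$\|\Pi_N\E_ru\|_4^4\le C_N\Big(\gamma^2\|\E_ru-\E_1u\|_2^2+L^{-1/2}\|\E_Ku-\E_1u\|_2^2\Big).$$
\end{theorem}

\begin{proof}
It suffices to treat the component $g$ of $\E_ru$ of a fixed degree $a$, $1\le a\le N$. Color the elements of $U$ independently and uniformly with $a$ colors, and let $U_1,\dots,U_a$ be the color classes. Let $g'$ be the sum of the components of $g$ indexed by the sets that meet each class exactly once. The average of $g'$ over the colorings is $a!\,a^{-a}g$. So it is enough to bound $g'$ for each coloring.

Choose a real orthonormal basis $(\psi_s)$ of $V_r$. Note that $|\psi_s|\le\sqrt r\le8$. The function $g'$ is a sum of at most $61^N$ functions of the form
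$$g''=\sum_{\mathbf j\in U_1\times\dots\times U_a}y_{\mathbf j}\,\psi_{s_1}(x_{j_1})\cdots\psi_{s_a}(x_{j_a}),$$
where $y_{\mathbf j}\in\M$ is the corresponding coefficient of $u$. Applying \eqref{khintchine} to each of the $a$ classes in turn, we get
$$\|g''\|_4\le C^a\max_{I\subset\{1,\dots,a\}}\Big\|\sum_{\mathbf j}e_{\mathbf j_I,\mathbf j_{I^c}}\otimes y_{\mathbf j}\Big\|_4.$$

If $I$ and $I^c$ are both nonempty, the matrix on the right is a compression of $\pi_r\kappa\pi_r$ for the partition given by $B=\bigcup_{l\in I}U_l$. Lemma \ref{kernel} then applies.

Otherwise the matrix is a row or a column with selfadjoint entries. By \eqref{bessel} we have $\sum y_{\mathbf j}^2\le\E_1|u-\E_1u|^2\le\beta^2$. Hence the fourth power of its norm is
$$\tau\Big(\big(\sum y_{\mathbf j}^2\big)^2\Big)\le\beta^2\|\E_ru-\E_1u\|_2^2.$$
This suffices, since $\beta\le\gamma$.
\end{proof}

\section{Random subdivisions}

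The construction below, and the counting argument in Lemma \ref{orth}, are adapted from Xie \cite[Propositions 1 and 2]{Xie}. We randomize differently, and we need to follow the effect of an additional refinement of growing size. For this reason we give complete proofs. The functions in this section are defined on $[0,1]^n$.

\subsection{The partitions}
Let $b_0,b_1,\dots$ run periodically through $\mathcal P$. Put $\nu_0=1$ and $\nu_{i+1}=\nu_ib_i$. The intervals of the grid $\nu_i$ are said to have \emph{level} $i$, and we set
$$D_i=\E_{\nu_{i+1}}-\E_{\nu_i}.$$
Let $Z_i$ be the set of points of the grid $\nu_{i+1}$ that are not in the grid $\nu_i$.

For each $i$, let $r_{i,1},r_{i,2},\dots$ be independent and uniformly distributed in $\mathcal P\setminus\{b_i\}$. Put $q_{i,0}=1$ and $q_{i,k}=r_{i,1}\cdots r_{i,k}$. Expectation with respect to these choices is denoted by $\mathbf E$.

Fix $i$. An interval of the grid $\nu_iq_{i,k}$ is called \emph{$k$-active} if it contains a point of $Z_i$. Such a point lies in its interior, since $q_{i,k}$ is prime to $b_i$. Let $\A_{i,0}$ be the grid $\nu_i$. We obtain $\A_{i,k+1}$ from $\A_{i,k}$ by dividing each $k$-active interval into $r_{i,k+1}$ equal parts and keeping the other intervals. By induction, the $k$-active intervals belong to $\A_{i,k}$, and every interval of $\A_{i,k}$ is a union of intervals of the grid $\nu_iq_{i,k}$.

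Let $\cE_{i,k}$ be the conditional expectation for the product partition $\A_{i,k}^n$. We put
$$\cE_{i,\infty}=\lim_k\cE_{i,k},\qquad\Delta_i=\cE_{i,\infty}-\cE_{i,0}.$$

Given $L\ge1$, let $K_i$ be the least power of $2$ that is at least $L^3$; when $b_i=2$, use powers of $3$ instead. Thus $K_i$ is prime to $b_i$, and $L^3\le K_i\le3L^3$. Let $\A'_{i,k}$ be obtained from $\A_{i,k}$ by dividing each $k$-active interval into $K_i$ equal parts. Let $\cE'_{i,k}$ be the conditional expectation for its $n$-fold product.

For a rectangle $R\in\A_{i,k}^n$, let $U(R)$ be the set of coordinates in which its side is $k$-active. Given a function $v$, average $v|_R$ over the other coordinates and rescale the active sides to $[0,1]$. This defines a function $v^R$ on $[0,1]^{U(R)}$. On $R$, after this rescaling,
\begin{equation}\label{local}
\cE_{i,k}v=\E_1v^R,\qquad\cE_{i,k+1}v=\E_{r_{i,k+1}}v^R,\qquad\cE'_{i,k}v=\E_{K_i}v^R.
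\end{equation}

\begin{lemma}\label{rect}
If $v$ is selfadjoint, then $[v^R]\le\|v\|_{\BMO([0,1]^n)}$.
\end{lemma}

\begin{proof}
A cell of the grid $q$ in $[0,1]^{U(R)}$ corresponds to a cube $W$ of side $(\nu_iq_{i,k}q)^{-1}$ in the active coordinates. The product of the other sides of $R$ is tiled by cubes $W'$ of the same side. On $W$, the function $v^R$ minus its mean is the average over $W'$ and over $y\in W'$ of $v(\cdot,y)-v_{W\times W'}$. The result follows from the operator convexity of $|\cdot|^2$.
\end{proof}

\subsection{Almost orthogonality}

\begin{lemma}\label{window}
For $i\ge0$, $j\ge1$ and $X>0$,
$$\mathbf P\big(X<q_{i,k}<X(1+2^{-j})\text{ for some }k\ge j/216\big)\le Cj^{-8}.$$
\end{lemma}

\begin{proof}
An integer with $k\ge1$ prime factors, counted with multiplicity, occurs in the sequence $(q_{i,l})_l$ with probability at most $Ck^{-8}$. Indeed, by Stirling's formula this bounds the largest atom of the multinomial law with $k$ trials and seventeen equally likely outcomes.

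If $X\le2^j$, the interval in the statement contains at most one integer, and the result follows. If $X>2^j$, let $\sigma$ be the first index with $q_{i,\sigma}\ge2^{-j}X$. Then $X'=X/q_{i,\sigma}$ lies in $(2^j/61,2^j]$. The event in question forces some quotient $q_{i,k}/q_{i,\sigma}$, $k\ge\sigma$, to lie in $(X',X'(1+2^{-j}))$. This interval contains at most one integer. If that integer is a product of primes of $\mathcal P$, it has at least $j/6-1$ prime factors. We conclude by the Markov property at $\sigma$, the statement being trivial for bounded $j$.
\end{proof}

\begin{lemma}\label{orth}
There is an absolute constant $C_0$ such that, for every Hilbert space valued $v\in L_2([0,1]^n)$,
\begin{enumerate}[\rm(i)]
\item $\mathbf E\sum_i\|\Delta_iv\|_2^2\le C_0\|v\|_2^2$;
\item $\mathbf E\sum_{i,k}\|(\cE'_{i,k}-\cE_{i,k})v\|_2^2\le C_0L^{3/8}\log L\,\|v\|_2^2$ for $L\ge2$.
\end{enumerate}
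\end{lemma}

\begin{proof}
Let $L\ge1$. Let $\Gamma_i$ be the set of points $y$ such that, for some $k\ge0$, $y$ belongs to the grid $\nu_iq_{i,k}K_i$ and
$$\operatorname{dist}(y,Z_i)\le\frac{61}{\nu_iq_{i,k}}.$$
This set contains the endpoints of all the partitions $\A_{i,k}$ and $\A'_{i,k}$. Let $\B_i$ be the $\sigma$-algebra generated by the intervals $(0,y)$, $y\in\Gamma_i$, and put $\widetilde\Delta_i=\E(\,\cdot\,|\B_i^{\otimes n})-\E_{\nu_i}$. We claim that
\begin{equation}\label{claim}
\mathbf E\sum_i\|\widetilde\Delta_iv\|_2^2\le CL^{3/8}\|v\|_2^2.
\end{equation}

\emph{Reduction to one variable.} For an interval $I$ of level $\ell$, let $W_I$ be the space of mean zero functions supported in $I$ and constant on the intervals of level $\ell+1$. These spaces and the constants give an orthogonal decomposition of $L_2[0,1]$. Their tensor products give one of $L_2([0,1]^n)$.

If the interior $I^\circ$ does not meet $\Gamma_i$, then $W_I$ is orthogonal to $L_2(\B_i)$. Consider a nonconstant tensor product, and fix a factor $W_I$ of maximal level $\ell$ in it. This product is orthogonal to the range of $\widetilde\Delta_i$ unless $i\le\ell$ and $I^\circ\cap\Gamma_i\ne\emptyset$. Hence $\widetilde\Delta_i$ is dominated by the sum of the projections onto the products satisfying these two conditions. So \eqref{claim} will follow from
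\begin{equation}\label{count}
\mathbf E\,\#\{i<\ell:I^\circ\cap\Gamma_i\neq\emptyset\}\le CL^{3/8}
\end{equation}
for every interval $I$ of level $\ell$.

\emph{Proof of \eqref{count}.} Call $z\in Z_i$, $i<\ell$, a \emph{candidate} if $\operatorname{dist}(z,I)\le61/\nu_i$. Call it \emph{successful} if, for some $k$, a point $y\in I^\circ$ of the grid $\nu_iq_{i,k}K_i$ satisfies $|y-z|\le61/(\nu_iq_{i,k})$. The sets $Z_i$ are disjoint, so it is enough to bound the expected number of successful candidates.

All candidates belong to the grid $\nu_\ell$. Apart from the two endpoints of $I$, each of them lies in a shell
$$2^j|I|\le\operatorname{dist}(z,I)<2^{j+1}|I|,\qquad j\ge0.$$
A candidate $z\in Z_i$ in this shell satisfies $1/\nu_{i+1}\ge2^j|I|/61^2$. The grids are nested, so the candidates of the shell lie in one grid of at least this spacing. Thus each shell contains at most $C$ candidates.

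Put $h=\lceil3\log_2L\rceil$, and let $z\in Z_i$ be a successful candidate in the shell $j$, with $k$ and $y$ as above. The point $y$ is not in the grid $\nu_\ell$, so $q_{i,k}K_i$ does not divide $\nu_\ell/\nu_i$. Each prime occurs at most $k+h$ times in $q_{i,k}K_i$, and each prime of $\mathcal P$ occurs at least $\lfloor(\ell-i)/18\rfloor$ times in $\nu_\ell/\nu_i$. Hence $\ell-i+1\le18(k+h)$. On the other hand,
$$2^j\le61\,\nu_\ell/\nu_i\le61^{\ell-i+1}.$$
It follows that $j\le108(k+h)$. In particular, $k\ge j/216$ whenever $j\ge216h$.

Moreover, $|y-z|=a/(\nu_{i+1}q_{i,k}K_i)$ for an integer $1\le a\le61^2K_i$. For fixed $z$ and $a$, the condition $y\in I^\circ$ confines $q_{i,k}$ to a nonrandom interval of the form $(X,X(1+2^{-j}))$. By Lemma \ref{window}, a candidate in a shell $j\ge\max\{1,216h\}$ is therefore successful with probability at most $CL^3j^{-8}$. The left side of \eqref{count} is at most
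$$C(1+h)+C\sum_{j\ge1}\min\{1,L^3j^{-8}\}\le CL^{3/8}.$$
This proves \eqref{claim}. Since $\Delta_i\le\widetilde\Delta_i$, the case $L=1$ gives (i).

\emph{Proof of} (ii). Let $\B_{i,k}$ be generated by the points of $\Gamma_i$ that are not interior to a $k$-active interval. These $\sigma$-algebras increase with $k$, lie in $\B_i$, and contain $\A_{i,k}$.

The range of $\cE'_{i,k}-\cE_{i,k}$ is spanned by tensor products in which some factor has mean zero and is supported in a $k$-active interval. Such intervals are atoms of $\B_{i,k}$. So this range is orthogonal to $L_2(\B_{i,k}^{\otimes n})$.

Since $K_i$ is prime to $b_i$, the endpoints of $\A'_{i,k}$ are at distance at least $(61\nu_iq_{i,k}K_i)^{-1}$ from $Z_i$. Hence $\A'_{i,k}\subset\B_{i,k+h'}$, where $h'=\lceil\log_2(183L^3)\rceil$. The range of $\cE'_{i,k}-\cE_{i,k}$ is thus contained in
$$L_2(\B_{i,k+h'}^{\otimes n})\ominus L_2(\B_{i,k}^{\otimes n}).$$
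Summing over $k$, we get $\sum_k(\cE'_{i,k}-\cE_{i,k})\le h'\widetilde\Delta_i$. Now (ii) follows from \eqref{claim}.
\end{proof}

\subsection{Reduction of the degree}
Given $N$, define $T_{i,k}v$ on each $R\in\A_{i,k}^n$ by
$$T_{i,k}v=\Pi_N\E_{r_{i,k+1}}v^R.$$
By \eqref{local}, $T_{i,k}$ is an orthogonal projection dominated by $\cE_{i,k+1}-\cE_{i,k}$. Put $T_i=\sum_{k\ge0}T_{i,k}$, so that $T_i\le\Delta_i$.

\begin{lemma}\label{high}
There are absolute constants $J$ and $\theta<1$ such that every Hilbert space valued $w$ with $w=D_iw$ satisfies
$$\Delta_iw=w,\qquad\|w-T_iw\|_2^2\le J\theta^N\|w\|_2^2.$$
\end{lemma}

\begin{proof}
Almost every point of $[0,1]$ eventually lies in an interval of $\A_{i,k}$ which is not active. Such an interval is contained in one of level $i+1$. Hence $\Delta_iw=w$.

For distinct $b,r\in\mathcal P$ we have $V_b\cap V_r=\{0\}$. Since these spaces are finite dimensional, there is $\theta<1$ with $\|E_rv\|_2^2\le\theta^2\|v\|_2^2$ for all such $b,r$ and all $v\in V_b$. By Lemma \ref{step}, we can choose $J$ such that $\|E_qv\|_2^2\ge\theta\|v\|_2^2$ for $v\in V_b$ and $q\ge2^J$. Thus $E_r\le\theta E_q$ as quadratic forms on $V_b$. Taking tensor powers,
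\begin{equation}\label{tensor}
E_r^{\otimes S}\le\theta^{|S|}E_q^{\otimes S}\quad\text{on }V_b^{\otimes S}.
\end{equation}

Let $R\in\A_{i,k}^n$. Rescaling a $k$-active interval sends the points of $Z_i$ in it to points of the grid $b_i$. So $w^R=\E_{b_i}w^R$. Further subdivision of an inactive interval has no effect on $w$. Hence $\cE_{i,k+J}w=\E_qw^R$ on $R$, with $q=q_{i,k+J}/q_{i,k}\ge2^J$. Apply \eqref{tensor} to the components of $w^R$ of degree greater than $N$, and sum over $R$. This gives
$$\|(\cE_{i,k+1}-\cE_{i,k}-T_{i,k})w\|_2^2\le\theta^N\|(\cE_{i,k+J}-\cE_{i,k})w\|_2^2.$$
The functions on the left are mutually orthogonal, and their sum over $k$ is $w-T_iw$. The sum of the right sides is at most $J\theta^N\|w\|_2^2$.
\end{proof}

From now on, $N$ is a fixed absolute constant such that
\begin{equation}\label{N}
C_0J\theta^N\le\tfrac14.
\end{equation}

\section{John-Nirenberg inequality}

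\subsection{A version for bounded functions}
The following theorem plays the part that the geometric question of \cite{CSS} plays in the scalar theory.

\begin{theorem}\label{bounded}
For every $\varepsilon>0$ there is $\beta>0$, depending only on $\varepsilon$, with the following property. If $u\in L_\infty([0,1]^n)\bar\otimes\M$ is selfadjoint, $\|u\|_\infty\le1$ and $\|u\|_{\BMO([0,1]^n)}\le\beta$, then
$$\|u-\E_1u\|_2^2\le\varepsilon\|u\|_1.$$
\end{theorem}

\begin{proof}
Put
$$g_i=\mathbf E\,D_iT_iu,\qquad G=\sum_{i\ge0}g_i.$$
The $g_i$ are selfadjoint martingale differences for $(\E_{\nu_i})_i$. By Lemma \ref{orth}(i), we have $\|G\|_2^2\le C_0\|u\|_2^2$. We show that $G$ is well correlated with $u$, and that it is small in $L_4$.

\emph{Step 1. The correlation.} Since $\Delta_iD_iu=D_iu$ and $T_i\le\Delta_i$,
$$\|D_iu\|_2^2=\langle D_iT_iu,u\rangle+\langle\Delta_i(u-\E_1u),(1-T_i)D_iu\rangle.$$
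Take expectations and sum over $i$. By the Cauchy-Schwarz inequality, Lemmas \ref{orth}(i) and \ref{high}, and \eqref{N}, the second terms contribute at most $\frac12\|u-\E_1u\|_2^2$ in absolute value. Therefore
\begin{equation}\label{correlation}
\|u-\E_1u\|_2^2\le2|\langle G,u\rangle|\le2\|G\|_4\|u\|_{4/3}.
\end{equation}

\emph{Step 2. The martingale $G$.} Let $P$ be a cube of the grid $\nu_{i_0}$, and put $v=(u-u_P)\one_P$. For $i\ge i_0$ we have $\one_PD_iT_iu=D_iT_i\Delta_iv$. By operator convexity, \eqref{bessel} and Lemma \ref{orth}(i),
$$\sum_{i\ge i_0}\int_Pg_i^2\le\mathbf E\sum_{i\ge i_0}\int|\Delta_iv|^2\le C_0\int_P|u-u_P|^2\le C_0\beta^2|P|.$$
So Lemma \ref{fourth} applies. Also $g_i=\mathbf E\,\E_{\nu_{i+1}}T_iu$, which gives $\|g_i\|_4^4\le\mathbf E\|T_iu\|_4^4$. We obtain
\begin{equation}\label{step2}
\|G\|_4^4\le C\beta^2\|u\|_2^2+C\,\mathbf E\sum_i\|T_iu\|_4^4.
\end{equation}

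\emph{Step 3. The martingales $T_iu$.} For fixed $i$, the $T_{i,k}u$ are selfadjoint martingale differences for $(\cE_{i,k})_k$. Let $R\in\A_{i,k}^n$. On $R$, the function $\cE_{i,\infty}u$ is a conditional expectation of $u^R$. By \eqref{bessel} and Lemma \ref{rect},
$$\frac1{|R|}\int_R\sum_{l\ge k}(T_{i,l}u)^2\le\frac1{|R|}\int_R|(\cE_{i,\infty}-\cE_{i,k})u|^2\le\E_1|u^R-\E_1u^R|^2\le\beta^2.$$
Lemma \ref{fourth} gives
\begin{equation}\label{step3}
\|T_iu\|_4^4\le C\beta^2\|\Delta_iu\|_2^2+C\sum_k\|T_{i,k}u\|_4^4.
\end{equation}

\emph{Step 4. The single differences.} Let $L$ be large. By Lemma \ref{rect}, each $u^R$ satisfies \eqref{hyp}. Apply Theorem \ref{lowdegree} to it with $r=r_{i,k+1}$ and $K=K_i$. Then multiply by $|R|$ and sum over $R\in\A_{i,k}^n$. In view of \eqref{local},
$$\|T_{i,k}u\|_4^4\le C\gamma^2\|(\cE_{i,k+1}-\cE_{i,k})u\|_2^2+CL^{-1/2}\|(\cE'_{i,k}-\cE_{i,k})u\|_2^2.$$
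Here $\gamma=C_L\beta+2(N/L)^{1/2}\ge\beta$, where $C_L$ is the largest of the constants of Lemma \ref{kernel} for $r\in\mathcal P$. We combine this with \eqref{step2}, \eqref{step3} and both parts of Lemma \ref{orth} to get
$$\|G\|_4^4\le C\big(\gamma^2+L^{-1/8}\log L\big)\|u\|_2^2.$$

Choose first $L$ large and then $\beta$ small, so that the right side is at most $(\varepsilon/2)^4\|u\|_2^2$. Since $\|u\|_\infty\le1$, we have $\|u\|_2^{1/2}\|u\|_{4/3}\le\|u\|_1$. The theorem now follows from \eqref{correlation}.
\end{proof}

\subsection{The distributional version}

\begin{theorem}\label{tail}
Let $Q$ be a cube, and let $f\in L_2(Q;L_2(\M))$ have mean zero and satisfy $\|f\|_{\BMO(Q)}\le B$. Then
\begin{equation}\label{decay}
\lambda_t(f)\le Ce^{-ct/B}B^{-2}\|f\|_2^2,\qquad t\ge B.
\end{equation}
The same estimate holds on $\R^n$ for $f\in L_2(\R^n;L_2(\M))$ with $\|f\|_{\BMO}\le B$.
\end{theorem}

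\begin{proof}
By scaling, we may take $Q=[0,1]^n$ and $B=1$. Replacing $f$ by $\left(\begin{smallmatrix}0&f^*\\f&0\end{smallmatrix}\right)$, with values in $M_2(\M)$, we may also assume that $f$ is selfadjoint. Put $\mu(s)=\varphi(\one_{(s,\infty)}(f))$.

Fix a smooth nondecreasing function $h_0$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $s\ge0$ and $\rho\ge1$, let
$$h(t)=h_0\Big(\frac{t-s}\rho\Big),\qquad u=h(f).$$
The function $h$ satisfies the hypothesis of Lemma \ref{truncation} with $\|\omega\|_1\le C/\rho$. Hence $\|u\|_{\BMO(Q)}\le C/\rho$. Since $h(0)=0$ and $\E_1f=0$, the same lemma with $a=0$ gives
$$\|\E_1u\|_\infty\le\|\E_1u^2\|_\infty^{1/2}\le C/\rho.$$

We have $0\le u\le1$. So if $\rho$ is a sufficiently large absolute constant, Theorem \ref{bounded} with $\varepsilon=1/4$ yields
$$\mu(s+\rho)\le\|u\|_2^2=\|u-\E_1u\|_2^2+\|\E_1u\|_2^2\le\Big(\frac14+\frac C\rho\Big)\|u\|_1\le\frac12\,\mu(s).$$
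Iterate this, starting from $\mu(1)\le\|f\|_2^2$. The same argument applies to $-f$, and \eqref{decay} follows.

On $\R^n$, apply \eqref{decay} to $(f-f_Q)\one_Q$ with $Q=[-m,m]^n$. These functions converge to $f$ in $L_2$ as $m\to\infty$, so the estimate passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}\,{\rm(i)}]
Let $B=\|f\|_{\BMO}$. For $a\in\M$, the definitions give
\begin{equation}\label{module}
\|(f-f_Q)a\|_{\BMO(Q)}\le B\|a\|_\infty,\qquad\frac1{|Q|}\int_Q\|(f-f_Q)a\|_2^2\le B^2\|a\|_2^2.
\end{equation}
For $t\ge B$, apply Theorem \ref{tail} to $(f-f_Q)e$. For $t<B$, use that the support of $|(f-f_Q)e|$ is dominated by $e$. The statement for $e(f-f_Q)$ follows by taking adjoints.
\end{proof}

\section{Interpolation and moments}

\begin{proof}[Proof of Theorem \ref{B}]
By the Riesz-Thorin theorem, it is enough to consider $p\ge4$. For $s>0$ and $j\ge0$, put $s_j=2^{-j}s$ and
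$$g_j=g\,\one_{(s_{j+1},s_j]}(|g|),\qquad g'=g\,\one_{(s,\infty)}(|g|).$$
Then $g=g'+\sum_jg_j$ in $L_2$. Moreover,
$$\|Tg_j\|_{\BMO}\le s_j,\qquad\|Tg_j\|_2^2\le s_j^2\,\lambda_{s_{j+1}}(g).$$

Let $A\ge1$ and $t_j=Ap\,2^{-j/2}s$, so that $s+\sum_jt_j\le5Aps$. Apply Chebyshev's inequality to $Tg'$ at the height $s$, and Theorem \ref{tail} to $Tg_j$ at the height $t_j$. We get
$$\lambda_{5Aps}(Tg)\le s^{-2}\|g'\|_2^2+C\sum_{j\ge0}\exp(-cAp\,2^{j/2})\,\lambda_{s_{j+1}}(g).$$
Integrating against $ps^{p-1}ds$ gives
$$\frac{\|Tg\|_p^p}{(5Ap)^p}\le\Big(\frac p{p-2}+C\sum_{j\ge0}2^{(j+1)p}\exp(-cAp\,2^{j/2})\Big)\|g\|_p^p.$$
If $A$ is a large absolute constant, the expression in parentheses is bounded for $p\ge4$.
\end{proof}

The same proof applies when $\R^n$ is replaced by a cube, provided that $T$ takes values in the functions of mean zero. This allows us to finish, as in \cite{HM}, by interpolating the operator of multiplication by $f-f_Q$.

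\begin{proof}[Proof of Theorem \ref{A}\,{\rm(ii)}]
Rescale $Q$ to $[0,1]^n$. By \eqref{module}, the map
$$a\mapsto\frac{(f-f_Q)a}{\|f\|_{\BMO}}$$
satisfies the hypotheses of the local form of Theorem \ref{B} with $\mathcal R=\M$. The same is true with $f^*$ in place of $f$. This proves the upper bound.

For the lower bound, let $a\in\M$ with $\|a\|_2\le1$. Write $a=a_0a_1$ with $a_0,a_1\in\M$, $\|a_0\|_p\le1$ and $\|a_1\|_q\le1$, where $1/p+1/q=1/2$. By H\"older's inequality,
$$\|(f-f_Q)a\|_2\le\|(f-f_Q)a_0\|_p\le\mathcal B_p(f).$$
Taking the supremum over $a$ and $Q$ gives $\|f\|_{\BMO^c}\le\mathcal B_p(f)$. The same argument applies to $f^*$.
\end{proof}

\begin{remark}\label{sharp}
The order $p$ in Theorem \ref{A}(ii) is already attained by the scalar function $\log|x_1|$.

The column norm alone does not suffice, as was observed for martingales in \cite{JM,HM}. In the present setting, take
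$$f=\sum_{j=1}^n\operatorname{sign}(x_j)\,e_{1j},$$
with values in $M_n$ equipped with the normalized trace. The coordinates are independent on every cube, so $\|f\|_{\BMO^c}\le1$. On $Q=[-1,1]^n$, however, $f_Q=0$ and $\|f(x)\|_p=n^{1/2-1/p}$ almost everywhere. This is unbounded in $n$ for each $p>2$.
\end{remark}

\end{document}
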